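# The curvature of Kähler moduli from a matrix and its inverse

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Kähler classes of volume one on a compact Kähler manifold form a Riemannian manifold, whose sectional curvatures were computed by Wilson. We give a short proof of his formula. When the classes are represented by Kähler forms with a common volume form, the metric pairs the derivative of a hermitian matrix with the derivative of its inverse. The second derivatives of these two matrices are $P+\gamma$ and $P-\gamma$, and the formula is a difference of squares. The same method finds the geodesics to second order, correcting a factor of 2 in the original treatment. It also gives Wilson's second curvature formula and his formula for ternary cubics.

## 0. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $n\ge 2$, and let $\mathcal K_1\subset H^{1,1}(X,\mathbf R)$ be the set of Kähler classes $D$ with $D^n=1$. The *Hodge metric* on $\mathcal K_1$ is given at $D$ by
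$$g(L_1,L_2)=-D^{n-2}\cup L_1\cup L_2 .$$
Fix a Kähler form $\omega$ with $\int_X\omega^n=1$. By Yau's theorem [11], each class of $\mathcal K_1$ contains exactly one Kähler form with top power $\omega^n$, and this form depends smoothly on the class [3, Section 1]. Normal coordinates $t=(t_1,\dots,t_r)$ on $\mathcal K_1$, centred at $[\omega]$, therefore give a family of Kähler forms
$$\omega_t=\omega+\sum_i\alpha_it_i+\tfrac12\sum_{i,j}\alpha_{ij}t_it_j+O(|t|^3),\qquad \omega_t^n=\omega^n .$$
The $\alpha_i$ are an orthonormal basis of the primitive harmonic real $(1,1)$-forms, and any such basis can occur. The main result of Wilson [10, Theorem 4.1] expresses the sectional curvature $R_{1212}$ of the plane spanned by $\alpha_1,\alpha_2$ as a sum of three integrals, two of which are non-positive. It is Theorem 1.2 below.

Wilson's proof uses a series of identities between interior and exterior products, a Hodge decomposition, a variational study of geodesics and a long expansion of the metric. He remarks that the outcome resembles the Gauss equation of a submanifold. The work closest to ours is that of Magnússon [4], who makes this precise: he computes the connection and curvature of the infinite-dimensional manifold of hermitian metrics on $X$, and then the second fundamental form of the Kähler cone in it. Totaro [8], using Hessian metrics and warped products, and Magnússon [5], using the Lefschetz operators, express the curvature through the cup product instead. Their formulae do not display Wilson's three terms.

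Our proof is contained in Section 1. Beyond the expression for curvature in normal coordinates, it needs only the derivatives of the determinant and the inverse of a matrix. It uses no curved ambient space, connection or Hodge decomposition. We view $D\mapsto(D,D^{n-1})$ as a map into a *flat* space. This is the classical conormal construction of affine differential geometry [7], and a similar picture of Hessian metrics appears in [2] and [8]. The point here is that, once the volume form is fixed, $\omega_t^{n-1}$ is simply the inverse of the matrix $\omega_t$.

One point in [10] needs care. The formula involves forms $\gamma_{ij}$, the differences between the $\alpha_{ij}$ and certain products of $\alpha_i$ and $\alpha_j$, and we define them in the same way. They are said in [10] to be both primitive and coexact. They are primitive, but they need not be coexact, because a factor $\frac12$ is lost in [10, Lemma 3.4]. In Section 2 we find their Hodge decomposition, and we show that the formula would be false with coexact parts in their place.

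Section 3 treats Wilson's second formula, in which the coexact parts are the correct forms to use. It also proves the bounds $-\frac12n(n-1)\le R_{1212}\le0$ when $\alpha_1\wedge\alpha_1$ is harmonic. (The upper bound fails in general [9].) Section 4 derives the formula for ternary cubics. No result of [10] is used in any of the proofs, and we refer to [1] for standard Hodge theory.

## 1. The curvature formula

Put $N=n(n-1)$. At a point of $X$, choose coordinates with $\omega=\frac i2\sum dz_j\wedge d\bar z_j$, and identify the form $\frac i2\sum a_{jk}\,dz_j\wedge d\bar z_k$ with the matrix $(a_{jk})$. Real forms are then hermitian matrices, primitive forms are those of trace zero, and $\omega$ is the identity. Products of capital letters, and products under a trace, will be matrix products. For real $(1,1)$-forms we set
$$(a,b)=\int_X\operatorname{tr}(ab)\,\omega^n,\qquad \|a\|^2=(a,a).$$
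If a positive form $\eta$ has matrix $M$, then $\eta^n=(\det M)\,\omega^n$. Differentiating this once at $\eta$, and twice at $\omega$, gives
$$n\,a\wedge\eta^{n-1}=\operatorname{tr}(aM^{-1})\,\eta^n, \tag{1}$$
$$N\,a\wedge b\wedge\omega^{n-2}=\big(\operatorname{tr}a\,\operatorname{tr}b-\operatorname{tr}(ab)\big)\,\omega^n. \tag{2}$$

Write $A_i$ for the matrix of $\alpha_i$. The form with matrix $A_iA_j$ is called $\theta_i\lrcorner\,\alpha_j$ in [10]. We define
$$P_{ij}=\operatorname{Re}(\theta_i\lrcorner\,\alpha_j)=\tfrac12(A_iA_j+A_jA_i),\qquad \gamma_{ij}=\alpha_{ij}-P_{ij},$$
$$Q=\operatorname{Im}(\theta_1\lrcorner\,\alpha_2)=\tfrac1{2\sqrt{-1}}(A_1A_2-A_2A_1).$$

The following lemma is a form of Gauss's equation in a flat space. Subscripts on $U$, $V$ and $M$ will denote partial derivatives in $t$.

**Lemma 1.1.** *Suppose that a Riemannian metric is given in normal coordinates by $g_{ij}=-U_i\cdot V_j$, where $U(t)$ and $V(t)$ are smooth families of vectors or forms and the dot is a fixed bilinear pairing. Then at $t=0$,*
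$$R_{1212}=U_{12}\cdot V_{12}-\tfrac12\big(U_{11}\cdot V_{22}+U_{22}\cdot V_{11}\big).$$

*Proof.* At the centre of normal coordinates,
$$2R_{1212}=\partial_2(\partial_1g_{12}-\partial_2g_{11})+\partial_1(\partial_2g_{21}-\partial_1g_{22}).$$
Since $\partial_1g_{12}-\partial_2g_{11}=U_{12}\cdot V_1-U_{11}\cdot V_2$, the first summand is
$$U_{12}\cdot V_{12}-U_{11}\cdot V_{22}+(U_{122}\cdot V_1-U_{112}\cdot V_2).$$
The second is obtained by exchanging 1 and 2, which changes the sign of the bracket. Now add. ∎

**Theorem 1.2** ([10, Theorem 4.1]). *The forms $Q$ and $\gamma_{ij}$ are primitive, and*
$$R_{1212}=\int_XQ\wedge Q\wedge\omega^{n-2}+\int_X\gamma_{12}\wedge\gamma_{12}\wedge\omega^{n-2}-\int_X\gamma_{11}\wedge\gamma_{22}\wedge\omega^{n-2}.$$
*The first two integrals are non-positive. Equivalently,*
$$N R_{1212}=-\|Q\|^2-\|\gamma_{12}\|^2+(\gamma_{11},\gamma_{22}).$$

*Proof.* Let $M(t)$ be the matrix of $\omega_t$, so that $M(0)=I$ and $\det M=1$. By (1), every fixed form $a$ satisfies $n\,a\wedge\omega_t^{n-1}=\operatorname{tr}(aM^{-1})\,\omega^n$. Differentiate in $t_j$, then put $a=\partial_i\omega_t$ and integrate over $X$. This gives
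$$Ng_{ij}=-\big(M_i,(M^{-1})_j\big). \tag{3}$$
At $t=0$ we have
$$M_{ij}=P_{ij}+\gamma_{ij},\qquad (M^{-1})_{ij}=A_iA_j+A_jA_i-\alpha_{ij}=P_{ij}-\gamma_{ij}. \tag{4}$$
Apply Lemma 1.1 with $U=M$ and $V=M^{-1}$. The cross terms cancel, leaving
$$NR_{1212}=\|P_{12}\|^2-(P_{11},P_{22})-\|\gamma_{12}\|^2+(\gamma_{11},\gamma_{22}).$$
As $A_1A_2=P_{12}+\sqrt{-1}\,Q$ and $A_2A_1=P_{12}-\sqrt{-1}\,Q$, we have
$$\operatorname{tr}(P_{11}P_{22})=\operatorname{tr}(A_1A_2A_2A_1)=\operatorname{tr}P_{12}^2+\operatorname{tr}Q^2 .$$
The second form of the formula follows.

Finally $\operatorname{tr}Q=0$, and $\operatorname{tr}\gamma_{ij}=\partial_i\partial_j\log\det M\,|_{t=0}=0$. So (2) turns the three inner products into the three integrals, with the signs stated. ∎

*Remark.* Yau's theorem serves only to match the setting of [10]. For any smooth family of closed representatives, (3) holds with the adjugate of $M$ in place of $M^{-1}$. The proof therefore works as soon as $\det M=1+O(|t|^3)$. To arrange this, start from the $\omega$-harmonic representatives. The quadratic term of $\det M$ then has mean zero on $X$, and is removed by adding $i\partial\bar\partial f_t$, where $f_t$ is quadratic in $t$ and solves a Poisson equation.

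## 2. Geodesics and the Hodge decomposition

Let
$$P_{ij}=h_{ij}+e_{ij}+c_{ij}$$
be the decomposition into harmonic, exact and coexact parts with respect to $\omega$. It too can be read off from (4).

**Proposition 2.1.** *We have $\alpha_{ij}=h_{ij}+2e_{ij}$ and $\gamma_{ij}=e_{ij}-c_{ij}$. In particular, the geodesic in the direction $\alpha_1$ is*
$$\omega+\alpha_1t+\tfrac12(h_{11}+2e_{11})\,t^2+O(t^3).$$

*Proof.* The form $M=\omega_t$ is closed. By (1), the Hodge star of the form $M^{-1}$ with respect to $\omega$ is $\omega_t^{n-1}/(n-1)!$, and so $M^{-1}$ is coclosed. By (4), $P_{ij}+\gamma_{ij}$ is closed and $P_{ij}-\gamma_{ij}$ is coclosed.

The number $(P_{ik},\alpha_j)=\int_X\operatorname{Re}\operatorname{tr}(A_iA_kA_j)\,\omega^n$ is symmetric in all three indices. By (3) and (4), the condition $\partial_kg_{ij}(0)=0$ therefore reduces to
$$(\gamma_{ik},\alpha_j)=-(\gamma_{jk},\alpha_i).$$
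A tensor which is skew in $i,j$ and symmetric in $i,k$ is zero. Thus $\gamma_{ij}$ is orthogonal to every $\alpha_k$. Being primitive, it is also orthogonal to $\omega$, so it has no harmonic part.

It follows that $P_{ij}+\gamma_{ij}-h_{ij}$ is exact and $P_{ij}-\gamma_{ij}-h_{ij}$ is coexact. Their sum is $2(P_{ij}-h_{ij})$, so they are $2e_{ij}$ and $2c_{ij}$. ∎

In particular $e_{ij}$ and $c_{ij}$ have type $(1,1)$. Since $M_{ij}=h_{ij}+2e_{ij}$ and $(M^{-1})_{ij}=h_{ij}+2c_{ij}$, Lemma 1.1 also gives
$$NR_{1212}=\|h_{12}\|^2-(h_{11},h_{22}), \tag{5}$$
which is the cohomological formula of [5].

*Remark.* In [10, Theorem 3.6] one finds $h_{11}+e_{11}$ in place of $h_{11}+2e_{11}$. This would make $\gamma_{ij}$ equal to $-c_{ij}$. The discrepancy arises in the proof of [10, Lemma 3.4], where $\sum a_{kj}\,\partial a_{jk}$ is taken to be $\partial\sum|a_{jk}|^2$ rather than half of it. The distinction matters, as we now see on a product of curves (compare the examples in [3]).

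*Example 2.2.* Let $X=C\times E$ with a product metric, where $C$ is a curve of genus at least two and $E$ is a flat elliptic curve with coordinate $w$. Let $\phi\neq0$ be a holomorphic 1-form on $C$. After scaling, the real and imaginary parts of $\phi\wedge d\bar w$ give an orthonormal pair of primitive harmonic forms with
$$A_1=\begin{pmatrix}0&\rho\\ \bar\rho&0\end{pmatrix},\qquad A_2=\begin{pmatrix}0&i\rho\\ -i\bar\rho&0\end{pmatrix},\qquad \int_X|\rho|^2\omega^2=1 .$$
Since $\phi$ has zeros, $|\rho|$ is not constant. As $Q=\operatorname{diag}(-|\rho|^2,|\rho|^2)$, we get
$$\int_XQ\wedge Q=-\int_X|\rho|^4\omega^2<-1 .$$
For coexact 2-forms on a surface, $\int_Xc\wedge c'=\int_X*c\wedge*c'=0$ by Stokes' theorem. With $-c_{ij}$ in place of $\gamma_{ij}$, Theorem 1.2 would therefore give $R_{1212}<-1$. But $\mathcal K_1$ is an open subset of a hyperboloid in Minkowski space, and has curvature $-1$. So the $\gamma_{ij}$ are not all coexact, and they cannot be replaced by coexact parts.

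## 3. Bounds for the curvature

Wilson's second formula comes from (5) and Newton's identity in degree four.

**Theorem 3.1** (the formula of [10, Theorem 4.3]). *With the second term read as zero for $n\le3$,*
$$\begin{aligned}R_{1212}={}&-3\,\alpha_{12}^2\cup\omega^{n-2}+\tfrac12(n-2)(n-3)\,\alpha_1^2\cup\alpha_2^2\cup\omega^{n-4}\\&-2\int_Xc_{12}\wedge c_{12}\wedge\omega^{n-2}-\int_Xc_{11}\wedge c_{22}\wedge\omega^{n-2}-\tfrac12N .\end{aligned}$$

*Proof.* Put $\Phi(a,b)=\frac12\int_X\operatorname{tr}a\,\operatorname{tr}b\;\omega^n-(a,b)$. If $\alpha$ has trace-free matrix $A$, the fourth elementary symmetric function of its eigenvalues is $\frac18(\operatorname{tr}A^2)^2-\frac14\operatorname{tr}A^4$. Hence
$$N(n-2)(n-3)\int_X\alpha^4\wedge\omega^{n-4}=6\,\Phi(A^2,A^2).$$
Taking $\alpha=s_1\alpha_1+s_2\alpha_2$ and comparing coefficients of $s_1^2s_2^2$, we obtain
$$\tfrac12N(n-2)(n-3)\,\alpha_1^2\cup\alpha_2^2\cup\omega^{n-4}=\Phi(P_{11},P_{22})+2\Phi(P_{12},P_{12}). \tag{6}$$

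The trace of $h_{ij}$ is a harmonic function, and so equals its mean $(\alpha_i,\alpha_j)=N\delta_{ij}$. Since $\gamma_{ij}$ is primitive, $e_{ij}$ and $c_{ij}$ have the same trace, and this has mean zero. By (2) and Stokes' theorem, $(e_{ij},e_{kl})=\int_X\operatorname{tr}e_{ij}\operatorname{tr}e_{kl}\,\omega^n$. Using these facts and (2) once more,
$$\Phi(P_{ij},P_{kl})=\tfrac12N^2\delta_{ij}\delta_{kl}-(h_{ij},h_{kl})+N\int_Xc_{ij}\wedge c_{kl}\wedge\omega^{n-2}. \tag{7}$$
Substitute (7) in (6), and use the result to eliminate $(h_{11},h_{22})$ from (5). The theorem follows, since $\|h_{12}\|^2=-N\,\alpha_{12}^2\cup\omega^{n-2}$. ∎

*Remarks.* The first three terms are said in [10] to be non-negative. The first equals $3\|h_{12}\|^2/N$, and so is non-negative. The other two can be negative.

(a) On a flat torus of dimension 4, take $A_1=\sqrt3\operatorname{diag}(1,1,-1,-1)$ and $A_2=\sqrt3\operatorname{diag}(1,-1,1,-1)$. By (6), the second term is $-3$.

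(b) Let $Y$ be the blow-up of $\mathbf P^3$ at a point, with hyperplane class $L$ and exceptional divisor $Z$. Take $[\omega]=aL-bZ$, where $b>0$ and $a^3-b^3=1$. The unit primitive class $\beta=(b^2L-a^2Z)/\sqrt{ab}$ has $|\beta^3|=(a^3+b^3)/(ab)^{3/2}>2$. For its harmonic representative, $h_{11}=2\omega+\frac12(\beta^3)\beta$. Also $\Phi(P_{11},P_{11})=0$, because $n=3$. So (7) gives
$$\int_Yc_{11}\wedge c_{11}\wedge\omega=\tfrac14(\beta^3)^2-1>0.$$
On the product of $Y$ with an elliptic curve, rescale $\beta$ to unit length, and let $\beta'$ be a unit primitive combination of the Kähler forms of the factors, which is parallel. For the pair $(\beta\pm\beta')/\sqrt2$, the form $c_{12}$ is a positive multiple of the pullback of the above $c_{11}$. The third term is then negative.

In [10, Discussion 4.4], these signs are used to obtain the lower bound when $\alpha_1\wedge\alpha_1$ is harmonic. That conclusion is nevertheless correct. We prove it by showing that $A_1$ has constant eigenvalues, a phenomenon observed by Nagy [6] for geometrically formal metrics.

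**Proposition 3.2.** *If $\alpha_1\wedge\alpha_1$ is harmonic, then $-\frac12n(n-1)\le R_{1212}\le0$.*

*Proof.* Write $A=A_1$ and $B=A_2$. Diagonalising $A$ shows that $\Lambda(\alpha_1\wedge\alpha_1)=-2A^2$, where $\Lambda$ is the adjoint Lefschetz operator. Hence $P_{11}=A^2$ is harmonic, and $\gamma_{11}=0$ by Proposition 2.1. Theorem 1.2 gives the upper bound.

At a given point, take holomorphic coordinates in which $\omega$ is standard up to $O(|z|^2)$, and in which $A=(a_{ij})$ is diagonal at the point, with eigenvalues $\lambda_i$. Write $\partial_k=\partial/\partial z_k$. As the forms $A$ and $A^2$ are both closed, at the point we have
$$\partial_ka_{ij}=\partial_ia_{kj},\qquad(\lambda_i+\lambda_j)\,\partial_ka_{ij}=(\lambda_k+\lambda_j)\,\partial_ia_{kj}.$$
So $\partial_ka_{ii}=0$ unless $\lambda_i=\lambda_k$. Therefore $\partial_k\operatorname{tr}A^m=m\lambda_k^{m-1}\,\partial_k\operatorname{tr}A=0$ for all $m\geq 2$. The eigenvalues of $A$ are thus constant on $X$, and $\sum\lambda_i^2=N$.

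Let $s$ be the average of the largest and smallest eigenvalues. Then
$$(A-s)^2\le\tfrac14(\lambda_{\max}-\lambda_{\min})^2\le\tfrac12N .$$
Since $B$ is harmonic, $(h_{12},B)=(P_{12},B)=(A,B^2)$. Expanding $\|h_{12}-sB\|^2\ge0$ and using (5), we find
$$NR_{1212}\ \ge\ 2s(A,B^2)-s^2\|B\|^2-(A^2,B^2)\ =\ -\big((A-s)^2,B^2\big)\ \ge\ -\tfrac12N^2 .\qquad ∎$$

Both bounds therefore hold for all planes on complex tori and on hermitian symmetric spaces of compact type, where products of harmonic forms are harmonic.

## 4. Ternary cubic forms

Let $F$ be a cubic form on $\mathbf R^3$, and write its polarisation as a product, so that $F(D)=D^3$. The *index cone* $W$ consists of those $D$ with $F(D)>0$ for which $L\mapsto DL^2$ has signature $(1,2)$. The surface $W_1=W\cap\{F=1\}$ carries the metric $-DL^2$. For the cup product of a Kähler threefold with $h^{1,1}=3$, it contains $\mathcal K_1$ as an open subset.

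Let $H$ be the Hessian determinant of $F$, and let $S$ be the Aronhold invariant, normalised as in [10] and written out in [8, Section 3]. We need two classical facts. A linear substitution of determinant $d$ multiplies $H$ by $d^2$ and $S$ by $d^4$. Secondly, for
$$F=x_0^3-3x_0(x_1^2+x_2^2)+\sum_{i,j,k=1}^2a_{ijk}x_ix_jx_k \tag{8}$$
with $a_{ijk}$ symmetric, five monomials of $S$ survive, and
$$S=1+\sum_{m=1}^2\big(a_{12m}^2-a_{11m}a_{22m}\big).$$

**Theorem 4.1** ([10, Theorem 5.1]). *At the point of $W_1$ on the ray through a given point of $W$, the curvature is*
$$R=-\frac94+\frac{6^6\,SF^2}{4H^2}.$$

*Proof.* The right-hand side is constant along rays and independent of the basis. Let $D(t)$ be normal coordinates at a point $L_0\in W_1$, and put $L_i=D_i(0)$. In the basis $L_0,L_1,L_2$, the cubic has the form (8) with $a_{ijk}=L_iL_jL_k$, and $H(L_0)=6^3$.

Differentiating $D^3=1$ twice gives $L_0^2D_{ij}=2\delta_{ij}$ at $t=0$. The conditions $\partial_kg_{ij}(0)=0$ give $L_0D_{ij}L_k=-\frac12a_{ijk}$. Hence
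$$D_{ij}=2\delta_{ij}L_0+\tfrac12\sum_ma_{ijm}L_m .$$
Lemma 1.1 applies to the vector $U=D$ and the linear form $V=\frac12D^2$, for which
$$U_{ij}\cdot V_{kl}=D_{ij}L_kL_l+L_0D_{ij}D_{kl}=2\delta_{ij}\delta_{kl}+\tfrac14\sum_ma_{ijm}a_{klm}.$$
Therefore $R=-2+\frac14(S-1)=-\frac94+\frac14S$, as required. ∎
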